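\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathrm{Sp}}

\title[Presentation by crosscap transpositions]{An infinite presentation for the mapping class group of a non-orientable surface by crosscap transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present the mapping class group of a non-orientable surface of genus $g\geq 7$, with any number of boundary components, on a single conjugacy class of generators, the crosscap transpositions. Besides the braid (conjugation) relations there are two relations if $g\geq 8$ and three if $g=7$. The range of $g$ and these numbers are best possible. This solves a problem of Kobayashi. The proof determines the second homology of the group for every $g\geq 7$.
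\end{abstract}

\maketitle

\section{Introduction}

Write $\Sigma_{g,n}$ and $N_{g,n}$ for the compact connected orientable and non-orientable surfaces of genus $g$ with $n$ boundary components. The mapping class group $\M(S)$ of such a surface consists of the isotopy classes of diffeomorphisms which are the identity on $\partial S$, and which preserve the orientation if $S$ is orientable. Gervais~\cite{Ge} presented $\M(\Sigma_{g,n})$ on the set of all Dehn twists, and Luo~\cite{Lu} simplified the relations. For $g\geq 3$, Gervais also gave a presentation on one conjugacy class, the non-separating twists. There the braid relations define a central extension, and one chain relation and one lantern relation remove its kernel. As in~\cite{KO}, a \emph{braid relation} is any relation which says that the conjugate of one generator by another is a third generator.

For $\M(N_{g,n})$ with $n\leq 1$, finite presentations are due to Paris--Szepietowski~\cite{PS} and Stukow~\cite{S3}, and an infinite presentation to Omori~\cite{Om}. Kobayashi--Omori \cite[Theorem~4.1]{KO} extended the latter to all $n$. Their generators are all Dehn twists and all crosscap pushing maps. In addition to trivial relations and braid relations they use four infinite families: the 2-chain relations, the lantern relations, and two families for crosscap pushing maps. They later treated the twist subgroup~\cite{KO2} (see Theorem~\ref{KO2}). From this Kobayashi~\cite{K} derived simpler presentations for $\M(N_{g,n})$, which still contain all Dehn twists, all 2-chain relations and all lantern relations. Le\'sniak--Szepietowski~\cite{LS} had shown that crosscap transpositions generate $\M(N_{g,n})$ for $g\geq 7$, and Kobayashi \cite[Problem~A.2]{K} asked for a presentation on these generators.

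In this paper we give such a presentation for all $g\geq 7$ and $n\geq 0$ (Theorem~\ref{main}). The generators form one conjugacy class. Besides the braid relations there is one relation of length $2$ and one of length $12$, and for $g=7$ one more of length $8$. No smaller number of additional relations suffices, and for $2\leq g\leq 6$ no conjugacy class generates the group. We also show that for $g\geq 7$ the presentation of~\cite{KO} can be cut down to two conjugacy classes, the braid relations and three single relations (Theorem~\ref{main2}).

Both theorems come from an explicit basis (Proposition~\ref{H2}) of
\[
H_2(\M(N_{g,n});\Z)\cong
\begin{cases}
(\Z/2)^4 & g=7,\\
(\Z/2)^3 & g=8,\\
(\Z/2)^2 & g\geq 9.
\end{cases}
\]
For large $g$ the isomorphism type is known from work of Wahl~\cite{Wa} and Randal-Williams~\cite{RW}. The values for $g=7,8$ appear to be new. For orientable surfaces, the passage between presentations, central extensions and second homology was used in \cite{Ge,Pi,KS,No}, and we follow that general scheme.

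Section~\ref{prelim} collects facts on Dehn twists, crosscap transpositions and central extensions. In Section~\ref{homology} we define four homology classes and state Proposition~\ref{H2}. Section~\ref{mainsec} contains the main theorem and its proof. Proposition~\ref{H2} is proved in Section~\ref{proofsec}.

\section{Preliminaries}\label{prelim}

Throughout, $N=N_{g,n}$ with $g\geq 7$, $\M=\M(N)$, and $[f,h]=fhf^{-1}h^{-1}$. Curves are simple and closed.

\subsection{Curves and Dehn twists}
Let $F$ be a compact connected surface, and let $\widehat F$ be obtained by capping its boundary with disks. The \emph{rank} of $F$ is $\dim H_1(\widehat F;\F_2)$. The class of a curve $c$ in this space is denoted by $[c]$; it vanishes if and only if $c$ separates $F$. We write $F\setminus X$ for the compact surface obtained by cutting along a curve $X$ or removing a subsurface $X$.

Suppose that $F$ is non-orientable, and let $w\in H_1(\widehat F;\F_2)$ be dual to the first Stiefel--Whitney class. A non-separating curve $c$ is \emph{characteristic} if $F\setminus c$ is orientable, or equivalently if $[c]=w$. A two-sided curve with $[c]\neq 0,w$ is \emph{ordinary}.

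Any boundary component of a connected non-orientable surface can be reversed by a diffeomorphism fixing the other components. So, by the classification of surfaces, a diffeomorphism between two subsurfaces of $\operatorname{int}N$ with connected non-orientable complements extends to an element of $\M$. We use this fact and its orientable analogue without comment.

A \emph{twist curve} is an isotopy class of two-sided curves with an oriented annular neighborhood. Let $t_c$ be the right-handed Dehn twist along a twist curve $c$, and let $c^*$ be $c$ with the other orientation. Curves in an oriented subsurface carry its orientation. If $c$ bounds neither a disk nor a M\"obius band, then $t_c$ has infinite order and determines $c$~\cite{S1}.

A \emph{lantern} is an oriented subsurface $P\cong\Sigma_{0,4}$ of $\operatorname{int}N$. It gives the lantern relations
\begin{equation}\label{lantern}
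t_{x_1}t_{x_2}t_{x_3}=t_{c_1}t_{c_2}t_{c_3}t_{c_4},
\end{equation}
where the $c_i$ are its boundary curves and $(x_1,x_2,x_3)$ is a suitably ordered triangle of its Farey graph. A \emph{2-chain} is a pair $(a,b)$ of curves meeting once in an oriented one-holed torus. It gives the relation $(t_at_b)^6=t_d$, where $d$ is the boundary of the torus. The group $\M$ is transitive on 2-chains and on ordinary twist curves. Let $\T\subset\M$ be the subgroup generated by Dehn twists.

\begin{thm}[{\cite[Theorem~1.1]{KO2}}]\label{KO2}
The group $\T$ has a presentation with one generator $t_c$ for each twist curve and the following relations: $t_c=1$ if $c$ bounds a disk or a M\"obius band; $t_{c^*}=t_c^{-1}$; $t_at_ct_a^{-1}=t_{t_a(c)}$ for all $a,c$; all 2-chain relations; all lantern relations.
\end{thm}

\subsection{Crosscap slides and crosscap transpositions}
Let a one-sided curve $\mu$ meet an oriented two-sided curve $\alpha$ once. A regular neighborhood $K$ of $\mu\cup\alpha$ is a one-holed Klein bottle. Pushing the M\"obius band around $\mu$ once along $\alpha$ gives the \emph{crosscap slide} $y$. The group $\M(K)$ is generated by $t_\alpha$ and $y$, and
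\[
yt_\alpha y^{-1}=t_\alpha^{-1},\qquad y^2=t_{\partial K}
\]
for one of the orientations at $\partial K$~\cite{S1}. The action of $y$ on $H_1(\widehat N;\Z)$ is
\begin{equation}\label{reflection}
y_*(x)=x-2\langle\alpha,x\rangle\mu,
\end{equation}
where $\langle\alpha,\cdot\rangle$ is the intersection number with $\alpha$, co-oriented so that $\langle\alpha,\mu\rangle=1$. Thus slides act trivially on homology mod $2$ and as reflections on real homology, while twists act unipotently. For a non-orientable surface of genus at least $2$, the twists generate a subgroup of index $2$ (see~\cite{KO2}). This subgroup is therefore the kernel of the determinant on real homology.

We call $y$ \emph{ordinary} if $\alpha$ is ordinary. In this case $u=t_\alpha y$ is a \emph{crosscap transposition}, for either orientation at $\alpha$. This is the convention of~\cite{K}. The set $\U\subset\M$ of crosscap transpositions is a single conjugacy class, and it is closed under inversion since $u^{-1}=t_\alpha y^{-1}$.

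\begin{thm}[\cite{LS}]\label{LS}
For $g\geq 7$ and $n\geq 0$, the set $\U$ generates $\M$.
\end{thm}

\begin{thm}[\cite{Ko,S2}]\label{H1}
Let $F$ be non-orientable of genus $h$. If $h\geq 7$, then $H_1(\M(F))\cong\Z/2$, generated by a slide. If $h=5,6$, then $H_1(\M(F))\cong(\Z/2)^2$, generated by an ordinary twist and an ordinary slide. For $2\leq h\leq 6$ the group $H_1(\M(F))$ is not cyclic.
\end{thm}

\begin{lem}\label{gen}
If $F$ has rank at least $4$, then $\M(F)$ is generated by non-separating twists, boundary twists and, if $F$ is non-orientable, an ordinary slide.
\end{lem}

\begin{proof}
We must express $t_c$ for separating $c$. One side of $c$ contains a non-separating two-sided curve $a$, and we use induction on $-\chi(Q)$, where $Q$ is the other side. If $Q$ is a disk, an annulus, a M\"obius band or a one-holed torus, the claim is clear. Otherwise $Q$ contains a pair of pants bounded by $c$ and by separating curves $c',c''$ which cut off pieces of larger Euler characteristic. Join it to $a$ by a band. The resulting lantern expresses $t_c$ by $t_{c'}$, $t_{c''}$ and four twists along curves of class $[a]$.
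\end{proof}

\begin{lem}\label{uab}
For each 2-chain $(a,b)$ there is $u_{a,b}\in\U$ with $u_{a,b}(a)=b^*$. In particular $[t_a,u_{a,b}]=t_at_b$.
\end{lem}

\begin{proof}
It suffices to treat one 2-chain. Stukow's generators $a_1=t_\alpha$, $a_2$ and $y$, where $a_2,a_1$ are the twists along a 2-chain, satisfy
\[
a_1a_2a_1=a_2a_1a_2,\qquad ya_1y^{-1}=a_1^{-1},\qquad [a_2,ya_2y^{-1}]=1
\]
(see \cite[Theorem~3.1]{KO}). So $e=ya_2^{-1}y^{-1}$ commutes with $a_2$ and satisfies $ea_1e=a_1ea_1$. For $u=e(a_1y)e^{-1}\in\U$ we obtain $ua_2^{-1}u^{-1}=ea_1ea_1^{-1}e^{-1}=a_1$.
\end{proof}

We fix a choice of $u_{a,b}$ for every 2-chain.

\subsection{Central extensions}
We use the following standard facts~\cite{Br}. A central extension $1\to C\to E\to\M\to 1$ determines a homomorphism $\xi_E:H_2(\M)\to C$ with image $C\cap[E,E]$. Every homomorphism from $H_2(\M)$ to an abelian group arises in this way. A relation $\prod[f_i,h_i]=1$ in $\M$ determines a class in $H_2(\M)$, and $\xi_E$ sends it to $\prod[\tilde f_i,\tilde h_i]$, where tildes denote arbitrary lifts. We write $C$ additively when only its own elements are involved.

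For commuting $f,h$, the class of the relation $[f,h]=1$ is denoted by $f\wedge h$. It is alternating and invariant under simultaneous conjugation, and $f\wedge\cdot$ is a homomorphism on the centralizer of $f$.

Lifts $T_c\in E$ of the twists $t_c$, for $c$ in an $\M$-invariant set, are \emph{equivariant} if $\tilde fT_c\tilde f^{-1}=T_{f(c)}$ for all $f\in\M$. They exist if and only if $\xi_E(t_c\wedge f)=0$ whenever $f(c)=c$. The same holds for lifts of the elements of a conjugacy class, with centralizers in place of stabilizers.

\section{Second homology of $\M(N_{g,n})$}\label{homology}

Fix two disjoint one-holed Klein bottles $K,K'\subset N$ whose union has non-orientable complement. Let $\mu,\alpha,y$ and $\mu',\alpha',y'$ be curves and slides in them as above. Put
\[
A=t_\alpha\wedge t_{\alpha'},\qquad B=y\wedge t_{\alpha'},\qquad D=y\wedge y'.
\]

Next, fix an oriented subsurface $\Sigma\cong\Sigma_{2,2}$ such that one boundary curve $c_0$ bounds a M\"obius band and the other cuts off a non-orientable surface. Write $\Sigma$ as the union of two four-holed spheres along three curves $c_1,c_2,c_3$. In the one which contains $c_0$, choose curves $x_i$ enclosing $c_0$ and $c_i$ that form a lantern relation. Since $t_{c_0}=1$, it reads
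\begin{equation}\label{mobius}
t_{x_1}t_{x_2}t_{x_3}=t_{c_1}t_{c_2}t_{c_3}.
\end{equation}
These six curves are ordinary. Choose $b_i\subset\Sigma$ meeting each of $x_i$ and $c_i$ once. By Lemma~\ref{uab}, we can rewrite \eqref{mobius} as
\begin{equation}\label{Mrel}
\prod_{i=1}^3[t_{x_i},u_{x_i,b_i}]\,[t_{c_i},u_{c_i,b_i}]^{-1}=1.
\end{equation}
Let $M\in H_2(\M)$ be the class of this relation. If the ordinary twists have equivariant lifts to $E$, then $[T_a,\tilde u_{a,b}]=T_aT_{b^*}^{-1}$, and so
\begin{equation}\label{Mvalue}
\xi_E(M)=T_{x_1}T_{x_2}T_{x_3}(T_{c_1}T_{c_2}T_{c_3})^{-1}.
\end{equation}

\begin{lem}\label{ABD}
\begin{enumerate}
\item We have $2A=2B=2D=0$ and $t_\alpha\wedge y'=B$.
\item Let $x$ be $t_\alpha$, $y$ or $t_\alpha y$. If $f$ commutes with $x$, then $x\wedge f$ lies in the subgroup generated by $x\wedge t_{\alpha'}$ and $x\wedge y'$.
\item We have $B=0$ for $g\geq 8$, and $A=0$ for $g\geq 9$.
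\end{enumerate}
\end{lem}

\begin{proof}
(1) For $x\in\M(K)$, the restriction of $x\wedge\cdot$ to $\M(N\setminus K)$ factors through the abelianization, which has exponent $2$ by Theorem~\ref{H1}. For the last equality, interchange $K$ and $K'$ by a mapping class.

(2) Let $x=y$ or $t_\alpha y$. Then $f$ commutes with $x^2=t_{\partial K}$, so it fixes the twist curve $\partial K$. It preserves the two sides, since their ranks differ. Hence $f=t_\alpha^ix^jf'$ with $f'\in\M(N\setminus K)$. As $x$ inverts $t_\alpha$, we have $i=0$. Now apply Theorem~\ref{H1} to $N\setminus K$.

Let $x=t_\alpha$, and choose a 2-chain $(\alpha,b)$. The stabilizer of the twist curve $\alpha$ is generated by the image of $\M(N\setminus\alpha)$ and by $(t_\alpha t_b)^3$, which exchanges the sides of $\alpha$. In any central extension, $t_\alpha$ and $t_b$ have lifts with $T_\alpha T_bT_\alpha=T_bT_\alpha T_b$, because we may multiply $T_b$ by a central element. Then $T_\alpha$ commutes with $(T_\alpha T_b)^3$. Thus $t_\alpha\wedge(t_\alpha t_b)^3=0$, and we apply Theorem~\ref{H1} to $N\setminus\alpha$.

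(3) For $g\geq 9$ the twist $t_{\alpha'}$ is trivial in $H_1(\M(N\setminus K))$, so $A=B=0$.

Let $g=8$. For a non-orientable surface $F$ of genus $6$, consider the determinant and the sign of the image in $\Sp(w^\perp/w)\cong\mathfrak S_6$. By Theorem~\ref{H1} these two characters detect $H_1(\M(F))$. Hence a characteristic twist is trivial in $H_1(\M(F))$, and all slides, ordinary or not, have the same class. Take a characteristic curve $a$ of $N\setminus K$. Using $F=N\setminus K$, we get $y\wedge t_a=0$. The curve $a$ is ordinary in $N$. Using $F=N\setminus a$, we may replace $y$ by an ordinary slide of $F$, and we get $y\wedge t_a=B$.
\end{proof}

The following proposition is proved in Section~\ref{proofsec}.

\begin{prop}\label{H2}
For $n\geq 0$, the group $H_2(\M(N_{g,n});\Z)$ is an elementary abelian $2$-group with basis
\[
A,B,D,M\quad(g=7),\qquad A,D,M\quad(g=8),\qquad D,M\quad(g\geq 9).
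\]
\end{prop}

\section{Infinite presentation for $\M(N_{g,n})$}\label{mainsec}

Take a symbol $U_u$ for each $u\in\U$. The group $\M$ acts on words in these symbols by $f\cdot U_u=U_{fuf^{-1}}$. For a 2-chain $(a,b)$, the word of length two
\[
W(a,b)=(t_a\cdot U_u)\,U_u^{-1},\qquad u=u_{a,b},
\]
represents $t_at_b$. We keep the curves $c_i,x_i,b_i\subset\Sigma$ of Section~\ref{homology}, choose $b_0\subset\Sigma$ meeting each of $c_1$ and $c_2$ once, and fix one $u_0\in\U$.

\begin{thm}\label{main}
Let $g\geq 7$ and $n\geq 0$. The group $\M(N_{g,n})$ is presented as follows.

generators: $\{U_u\mid u\in\U\}$.

relations:
\begin{enumerate}
\item[(0)] the single relation $U_{u_0}U_{u_0^{-1}}=1$,
\item[(I)] the braid relations $U_uU_vU_u^{-1}=U_{uvu^{-1}}$ for $u,v\in\U$,
\item[(II)] the single relation $\prod_{i=1}^3W(x_i,b_i)\,W(c_i,b_i)^{-1}=1$,
\item[(III)] only if $g=7$, the single relation $t_{c_1}\cdot Z=Z$, where
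\[
Z=W(c_1,b_0)\,W(c_2,b_0)^{-1}.
\]
\end{enumerate}
Relations \textup{(I)} alone define a central extension of $\M(N_{g,n})$ with kernel $\Z\oplus\Z/2$ if $g\geq 8$, and $\Z\oplus(\Z/2)^2$ if $g=7$. Hence the number of relations added to \textup{(I)} is the least possible.
\end{thm}

For $2\leq g\leq 6$ the abelianization is not cyclic, so the group has no presentation on one conjugacy class. If we keep Dehn twists and slides as generators, the answer is the same for all $g\geq 7$.

\begin{thm}\label{main2}
For $g\geq 7$ and $n\geq 0$, the group $\M(N_{g,n})$ is presented by the ordinary twists and the ordinary slides, subject to all braid relations among them and three single relations:
\begin{enumerate}
\item for one slide $y$, the generators $y$ and $y^{-1}$ are inverse to each other;
\item one relation \eqref{lantern} for a lantern with connected non-orientable complement;
\item relation \eqref{mobius}.
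\end{enumerate}
These cannot be replaced by fewer than three relations.
\end{thm}

\subsection{Proof that the relations suffice}
Let $G_0$ be the group defined by (I). By Theorem~\ref{LS}, the map $\pi:G_0\to\M$ with $\pi(U_u)=u$ is onto. Relations (I) say that conjugation by $x\in G_0$ is the action of $\pi(x)$. So the kernel $C_0$ of $\pi$ is central, and $\xi_{G_0}(u\wedge f)=0$ whenever $f$ commutes with $u\in\U$. For $u=t_\alpha y$, Lemma~\ref{ABD}(1) gives
\begin{equation}\label{uclasses}
u\wedge t_{\alpha'}=A+B,\qquad u\wedge y'=B+D.
\end{equation}

The word $W(a,b)$ is the commutator of lifts of $t_a$ and $u_{a,b}$. By \eqref{Mrel}, the relator of (II) is therefore $\xi_{G_0}(M)$. The word $Z$ represents $t_{c_1}t_{c_2}^{-1}$, and $c_1\cup c_2$ has connected non-orientable complement. Hence
\[
(t_{c_1}\cdot Z)Z^{-1}=\xi_{G_0}(t_{c_1}\wedge t_{c_1}t_{c_2}^{-1})=\xi_{G_0}(A).
\]

Let $G$ be the group defined by all the relations of Theorem~\ref{main}. It is a central extension of $\M$, and $\xi_G$ vanishes on $A+B$, $B+D$ and $M$. If $g\geq 8$ then $B=0$, and if $g=7$ then $\xi_G(A)=0$ by (III). In both cases Proposition~\ref{H2} gives $\xi_G=0$. Thus the kernel of $G\to\M$ meets $[G,G]$ trivially.

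All the generators are conjugate in $G$, so (0) shows that $H_1(G)$ has order at most $2$. Hence $H_1(G)\to H_1(\M)$ is an isomorphism, and the kernel of $G\to\M$ lies in $[G,G]$. We conclude that $G\cong\M$.

\subsection{Minimality}
We have $H_1(G_0)=\Z$, and the image of $C_0$ in it is $2\Z$. Thus $C_0\cong\Z\oplus\operatorname{im}\xi_{G_0}$.

Let $E$ be a central extension for which $\xi_E$ is the projection onto $H_2(\M)/\langle A+B,B+D\rangle$. By Lemma~\ref{ABD}(2) and \eqref{uclasses}, the elements of $\U$ have equivariant lifts to $E$. These define a homomorphism $G_0\to E$ over $\M$, so $\ker\xi_{G_0}\subset\ker\xi_E$. The opposite inclusion was shown above. Therefore
\[
\operatorname{im}\xi_{G_0}\cong H_2(\M)/\langle A+B,B+D\rangle,
\]
which is $\Z/2$ for $g\geq 8$ and $(\Z/2)^2$ for $g=7$. Since $C_0$ is central, any set of relators which completes (I) to a presentation of $\M$ generates $C_0$ as an abelian group. This proves Theorem~\ref{main}. \qed

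\subsection{Proof of Theorem~\ref{main2}}
The two conjugacy classes generate $\M$ by Theorem~\ref{LS}. As above, their braid relations define a central extension $G_0'$ with $H_1(G_0')=\Z^2$, and Lemma~\ref{ABD}(2) gives $\ker\xi_{G_0'}=\langle A,B,D\rangle$. The kernel of $G_0'\to\M$ is thus $\Z^2\oplus\Z/2$, with torsion subgroup generated by $\xi_{G_0'}(M)$. Relations (1) and (2) reduce the abelianization to $\Z/2$, and (3) kills the torsion subgroup by \eqref{Mvalue}. Both assertions follow. \qed

\begin{rem}
Finitely many $\M$-orbits of the relations (I) suffice. Choose a finite generating set $X\subset\U$ of $\M$, and impose (I) only on the orbits of pairs in $X\times X$. Each $u\in X$ then acts on the subgroup $\langle U_v\mid v\in X\rangle$ as conjugation by $U_u$. This subgroup is thus $\M$-invariant, so it is the whole group. Hence (I) holds for $u\in X$ and all $v$, and by equivariance for all $u$ and $v$.
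\end{rem}

\section{Proof of Proposition~\ref{H2} and preliminaries for the proof}\label{proofsec}

We first bound the order of $H_2(\M)$ from above, and then construct enough central extensions to attain the bound. In Sections~\ref{lifts}--\ref{mobsec} we assume $n\geq 1$, and $E$ is a central extension of $\M$ by $C$ with $\xi_E(A)=\xi_E(B)=0$.

\subsection{Equivariant lifts of Dehn twists}\label{lifts}

\begin{lem}\label{equiv}
The twists along all twist curves have equivariant lifts to $E$.
\end{lem}

\begin{proof}
Let $f$ fix the twist curve $c$. We show that $\xi_E(t_c\wedge f)=0$. For ordinary $c$ this is Lemma~\ref{ABD}(2). In the other cases $f$ preserves the sides of $c$, because it fixes $\partial N\neq\emptyset$. (For characteristic $c$, exchanging the sides would reverse the orientation of $N\setminus c$.) So $f$ is supported in $N\setminus c$.

If $c$ is characteristic, then $N\setminus c$ is orientable of genus at least $3$. Its mapping class group is perfect, so $t_c\wedge f=0$. This settles all non-separating curves.

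Let $c$ separate $N$ into $F$ and $F'$, where $F$ has rank at least $4$. A lantern relation writes $t_c$ as a product of six twists along non-separating curves of $F$. This settles the case $f\in\M(F')$. For $f\in\M(F)$ we use the generators of Lemma~\ref{gen}. If $f$ is a non-separating twist, then $\xi_E(f\wedge t_c)=0$ by the above. If $f$ is a boundary twist of $F$, then either $f=t_c^{\pm1}$ or $f$ is central in $\M$. In the latter case $f\wedge t_c=0$ since $t_c\in[\M,\M]$. If $f$ is an ordinary slide, we may assume $f=y$ and $c\subset N\setminus K$. The class of $t_c$ in $H_1(\M(N\setminus K))$ is a multiple of that of $t_{\alpha'}$, so $y\wedge t_c\in\langle B\rangle$.
\end{proof}

\subsection{Defects of lantern relations}
Given equivariant lifts, define the \emph{defect} $\lambda(P)\in C$ of a lantern $P$ by lifting \eqref{lantern}:
\[
T_{x_1}T_{x_2}T_{x_3}=\lambda(P)\,T_{c_1}T_{c_2}T_{c_3}T_{c_4}.
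\]
Lifts of twists along disjoint curves commute. So $\lambda(P)$ is unchanged by cyclic permutations of $(x_1,x_2,x_3)$. By equivariance it is also unchanged by the move to the adjacent triangle $(t_{x_1}(x_2),x_1,x_3)$. These moves connect all triangles, so $\lambda(P)$ is well defined. It depends only on the $\M$-orbit of $P$.

For boundary curves $i,j$ of an oriented five-holed sphere, let $P_{ij}$ be the lantern left after removing a pair of pants containing $i$ and $j$. Its orbit does not depend on the pair of pants.

\begin{lem}\label{five}
If the boundary curves are numbered $0,\dots,4$ in any way, then
\[
\lambda(P_{34})+\lambda(P_{12})=\lambda(P_{14})+\lambda(P_{23}).
\]
\end{lem}

\begin{proof}
Regard hole $0$ as a base point and hole $4$ as the outside. Take loops $\gamma_1,\gamma_2,\gamma_3$ around holes $1,2,3$ such that $\gamma_1\gamma_2$, $\gamma_2\gamma_3$ and $\gamma_1\gamma_2\gamma_3$ are simple. For each of these six loops $\gamma$, let $\gamma^+$ and $\gamma^-$ be the parallel curves which do and do not enclose hole $0$. Put $\Delta(\gamma)=T_{\gamma^+}T_{\gamma^-}^{-1}T_0^{-1}$. Compose loops in the order which makes pushing a homomorphism. Then the definition of the defect reads
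\begin{align*}
\Delta(\gamma_1)\Delta(\gamma_2)&=\lambda(P_{34})\Delta(\gamma_1\gamma_2),&
\Delta(\gamma_1\gamma_2)\Delta(\gamma_3)&=\lambda(P_{12})\Delta(\gamma_1\gamma_2\gamma_3),\\
\Delta(\gamma_2)\Delta(\gamma_3)&=\lambda(P_{14})\Delta(\gamma_2\gamma_3),&
\Delta(\gamma_1)\Delta(\gamma_2\gamma_3)&=\lambda(P_{23})\Delta(\gamma_1\gamma_2\gamma_3).
\end{align*}
The lemma follows from associativity.
\end{proof}

We apply this as follows. Let $P$ have boundary curves $c_1,\dots,c_4$, and suppose that the component $Q$ of $N\setminus P$ adjacent to $c_4$ has rank at least $2$. Then $Q$ contains a pair of pants with boundary $c_4,e,e'$ and with connected complement in $Q$. Attaching it to $P$ gives a five-holed sphere, and
\begin{equation}\label{split}
\lambda(P)=\lambda(P_{c_1e})+\lambda(P_{c_2e'})-\lambda(P_{c_1c_2}).
\end{equation}
We call this \emph{splitting $c_4$}. If $N\setminus P$ has $k$ components, an Euler characteristic count shows that their ranks add up to $g+2k-8\geq 2k-1$. So for $k\geq 2$ some boundary curve can be split.

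If $Q$ is orientable, orient it. Each curve of $P\cap Q$ then gets a \emph{sign}, according to whether the orientations of $P$ and $Q$ agree across it. The curves $e,e'$ inherit the sign of $c_4$. Joining two curves of $Q$ with different signs by a pair of pants produces a non-orientable component.

\begin{lem}\label{normal}
There is a unique choice of equivariant lifts for which every defect vanishes.
\end{lem}

\begin{proof}
Start with any equivariant lifts. We may multiply $T_c$ by any $\M$-invariant function of $c$ with values in $C$.

\textbf{Step 1: $N\setminus P$ is connected and non-orientable.}
These lanterns form one orbit, and their seven curves are ordinary. Multiplying all ordinary lifts by $\tau\in C$ changes the defect by $-\tau$. So a unique $\tau$ makes it vanish.

\textbf{Step 2: $N\setminus P$ is connected and orientable.}
Here $g$ is even, so the complement has rank at least $2$. Both signs occur on $\partial P$.

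Suppose that one curve $c$ has a sign different from the other three. Then $c$ is characteristic and the other six curves are ordinary. The group $\M(N\setminus c)$ is transitive on such lanterns lying on a given side $s$ of $c$. So their defect is a function $\lambda(c,s)$.

Suppose instead that $c_1,c_2$ have one sign and $c_3,c_4$ the other. Let $c\subset P$ separate these two pairs. It is characteristic, and every characteristic twist curve arises in this way. Split $c_4$. Step~1 applies to the first two terms of \eqref{split}, so $\lambda(P)=-\lambda(c,s)$, where $s$ is the side of $c_4$. Splitting $c_1$ gives the same equality for the other side. Hence $\lambda(c,s)$ does not depend on $s$. A unique change of the characteristic lifts now makes $\lambda(P)=0$ whenever $N\setminus P$ is connected.

\textbf{Step 3: $N\setminus P$ has two components, adjacent to one and to three curves.}
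The single curve $c$ separates $N$, and the other six curves do not. Let $F\supset P$ and $F'$ be the sides of $c$. Such a lantern exists in $F$ if and only if $F$ has rank at least $4$. In particular every separating twist curve occurs. We claim that $\lambda(P)$ depends only on $c$.

First let $F'$ have rank at least $2$. Put $c_4=c$. The classes of $c_1,c_2,c_3$ in $H_1(\widehat F;\F_2)$ are distinct and non-zero. So if $F$ is non-orientable, we may assume that $c_3$ is ordinary in $F$. Split $c_4$ by a pair of pants $R'\subset F'$. The first two lanterns in \eqref{split} have connected complement, and hence
\[
\lambda(P)=-\lambda(R\cup R'),
\]
where $R\subset P$ is a pair of pants containing $c$ and $c_3$. The surface $F\setminus R$ is connected, and it is non-orientable if $F$ is. So the $\M(F)$-orbit of $R$ is independent of $P\subset F$, and so is $\lambda(P)$. If $F'$ also contains such a lantern $P'$, choose $R'\subset P'$ by the same rule. The formula is then symmetric and gives $\lambda(P)=\lambda(P')$.

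Next let $F'$ have rank at most $1$. Then all the lanterns in question lie in $F$, and $F\setminus P$ has rank at least $2$. If $F$ is orientable, they form one $\M(F)$-orbit. Otherwise those with $F\setminus P$ non-orientable form one orbit. For any remaining $P$, put $c_1=c$, choose $c_2$ and $c_4$ with different signs, and split $c_4$. The lanterns $P_{c_1e}$ and $P_{c_1c_2}$ have connected complement, so $\lambda(P)=\lambda(P_{c_2e'})$. The last lantern has non-orientable complement in $F$. This proves the claim.

A unique change of the separating lifts makes these defects vanish. It does not affect Steps~1 and~2. All lifts are now determined.

\textbf{Step 4: the remaining lanterns.}
Suppose that $N\setminus P$ has two components, adjacent to $c_1,c_2$ and to $c_3,c_4$. We may assume that $c_4$ can be split. The three terms of \eqref{split} then vanish by Steps~1--3.

Suppose that there are $k\geq 3$ components. Choose $c_4$ which can be split, and choose $c_1,c_2$ so that $c_1,c_2,c_4$ are adjacent to three different components. Each lantern on the right of \eqref{split} has $k-1$ complementary components. So $\lambda(P)=0$ by induction.
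\end{proof}

\subsection{Curves bounding M\"obius bands}\label{mobsec}
Take the lifts of Lemma~\ref{normal}. The lifts $c\mapsto T_{c^*}^{-1}$ are also equivariant and satisfy all lantern relations. By uniqueness, $T_{c^*}=T_c^{-1}$. A lantern inside a disk shows that $T_c=1$ if $c$ bounds a disk.

\begin{lem}\label{mob}
There is $m\in C$ with $2m=0$ such that $T_c=m$ whenever $c$ bounds a M\"obius band.
\end{lem}

\begin{proof}
The twist curves which bound a M\"obius band with non-characteristic core form one orbit. This orbit is preserved by $c\mapsto c^*$, so their common lift $m$ satisfies $2m=0$.

Let $c$ bound a M\"obius band with characteristic core. Attach to the band, along $c$, a lantern such that the union $F\cong N_{1,3}$ has connected complement. View $F$ as the antipodal quotient of $S^2$ with holes at the six points $(\pm1,0,0)$, $(0,\pm1,0)$, $(0,0,\pm1)$.

Consider the four octants with an even number of minus signs. A neighborhood of each gives a lantern in $F$, oriented by $S^2$. Its boundary consists of $\partial F$ and a curve bounding a M\"obius band, and its three interior curves surround the edges of the octant. We may take one of these four curves to be $c$. The cores of the other three M\"obius bands have classes $w+[d]$, where $d$ runs over the components of $\partial F$. So they are not characteristic.

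Every edge lies in exactly one of the four octants, and antipodal edges give inverse twists. The octants are permuted by rotations preserving each coordinate plane. Hence the left sides of the four lifted lantern relations have the form
\[
k_0=pqr,\qquad k_1=p^{-1}q'^{-1}r',\qquad k_2=p'q^{-1}r'^{-1},\qquad k_3=p'^{-1}q'r^{-1}.
\]
Each $k_i$ commutes with all six letters. Solving the last three equations for $p,q,r$ gives $k_0k_1k_2k_3=1$. On the right sides, each component of $\partial F$ occurs twice with each orientation and cancels. What remains is $T_c+3m=0$.
\end{proof}

\subsection{The upper bound}

\begin{lem}\label{upper}
For all $n\geq 0$, the group $H_2(\M)/\langle A,B\rangle$ has order at most $4$.
\end{lem}

\begin{proof}
Let $n\geq 1$, and choose $E$ so that $\xi_E$ is the projection onto $C=H_2(\M)/\langle A,B\rangle$. By equivariance, the element $z=(T_aT_b)^6T_d^{-1}\in C$ is the same for all 2-chains $(a,b)$. Replacing $(a,b)$ by $(b^*,a^*)$ shows that $2z=0$.

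By Theorem~\ref{KO2}, the lifts $T_c$ define a section of $E'=E/\langle m,z\rangle$ over $\T$. Its image is normal. The quotient of $E'$ by this image is a central extension of $\Z/2$, hence abelian. So $[E',E']$ meets $C/\langle m,z\rangle$ trivially, that is, $\xi_{E'}=0$. Since $\xi_E$ is onto, $C=\langle m,z\rangle$.

For $n=0$ we show that $H_2(\M(N_{g,1}))\to H_2(\M(N_{g,0}))$ is onto. Let $\mathcal K$ be the kernel of $\M(N_{g,1})\to\M(N_{g,0})$. By the five-term exact sequence, it suffices that $\mathcal K/[\mathcal K,\M(N_{g,1})]=0$. By the Birman exact sequence, $\mathcal K/\langle t_\partial\rangle$ is the group $\pi_1^+$ of two-sided loops in $N_{g,0}$.

An ordinary simple loop $\gamma$ has the lift $\delta(\gamma)=t_{\gamma'}t_{\gamma''}^{-1}\in\mathcal K$, where $\gamma',\gamma''$ are its right and left parallels. These lifts are all conjugate. By \cite[Lemmas~5.2 and~5.3]{KO}, the product $\delta(\gamma_1)\delta(\gamma_2)$ equals $\delta(\gamma_1\gamma_2)$ if the loops cross once. It equals $\delta(\gamma_1\gamma_2)t_\partial^{\pm1}$ if they only touch at the base point and have simple product. Both cases occur with all three loops ordinary. So every $\delta(\gamma)$ and $t_\partial$ vanish in the quotient.

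It remains to note that ordinary simple loops generate $\pi_1^+$. This group is generated by $\nu_{i+1}\nu_i$ and $\nu_i^2$, where $\nu_i$ is the standard loop through the $i$th crosscap \cite[Lemma~5.5]{KO}. The loops $\nu_{i+1}\nu_i$ are ordinary, and $\nu_i^2\gamma$ is simple and ordinary for a suitable ordinary $\gamma$ avoiding the $i$th crosscap.
\end{proof}

\subsection{Four central extensions}\label{four}
We construct homomorphisms $\xi_j:H_2(\M)\to\Z/2$ with the following values, where $*$ is a value that we do not need.
\begin{equation}\label{table}
\begin{array}{l|cccc}
 & A&B&D&M\\ \hline
\xi_1\ (g\geq 7)&0&0&0&1\\
\xi_2\ (g\geq 7)&0&0&1&*\\
\xi_3\ (g=7,8)&1&0&0&*\\
\xi_4\ (g=7)&*&1&*&*
\end{array}
\end{equation}
All the extensions are pulled back from $\M(\widehat N)$, so we assume that $N$ is closed.

\textbf{The first extension.}
This one records that the twist along the boundary of a M\"obius band is trivial in an essential way. The same phenomenon appears for Lefschetz fibrations in~\cite{MO}.

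Let $\mathcal L$ be the flat orientation line bundle of $N$, and let $\mathcal S$ be the space of nowhere vanishing sections of $\mathcal L^{\oplus4}$. It is path connected by general position. Given a loop in $\mathcal S$, extend it generically over $N\times D^2$ and count the zeros mod $2$. The count is well defined because $w_1(\mathcal L)^4=0$ on $N\times S^2$. It defines a double cover $\widetilde{\mathcal S}$, to which the action of each diffeomorphism of $N$ lifts. The lifts form a double cover of $\operatorname{Diff}(N)$. The identity component of $\operatorname{Diff}(N)$ is contractible~\cite{EE}, so passing to components gives a central extension of $\M$ by $\Z/2$. This defines $\xi_1$.

Let $f$ be supported in $K$ and $f'$ outside $K$, and let $s\in\mathcal S$. By general position there is a path from $s$ to $fs$ which is constant outside $K$, and a path from $s$ to $f's$ which is constant on $K$. Together they span a square in $\mathcal S$. So the lifts of $f$ and $f'$ commute, and $\xi_1$ vanishes on $A$, $B$ and $D$.

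Let $F\subset N$ be a connected orientable subsurface. The sections which are parallel over $F$ form a non-empty path connected set $\mathcal S_F$. A diffeomorphism supported in $F$ fixes $\mathcal S_F$ pointwise, and exactly one of its lifts fixes the preimage of $\mathcal S_F$ pointwise. This gives a section over $\M(F)$, compatible with inclusions and with diffeomorphisms of $N$. In particular we get equivariant lifts $T_c$ which satisfy all lantern relations. By \eqref{Mvalue}, $\xi_1(M)=T_{c_0}$.

Write a M\"obius band containing $c_0$ as $(\R/2\pi\Z)\times[-1,1]$ modulo $(\phi,h)\sim(\phi+\pi,-h)$, with $t_{c_0}$ supported in the collar $|h|\geq 1/2$. Rotating the part $|h|\leq 1/2$ through the angle $2\pi$ gives an isotopy from the identity to $t_{c_0}$. Choose $s\in\mathcal S$ which is given on the band by
\[
s(\phi,h)=(\psi(h)e^{i\phi},\ \eta(h),\ 0)\in\mathbb C\oplus\R\oplus\R.
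\]
Here $\psi$ is even, $\psi(0)=1$, and $\psi=0$ for $|h|\geq 1/2$. The function $\eta$ is odd, is constant for $h\geq 1/2$, and has a simple zero at $0$ and no other zero. Then $s$ is parallel over the collar, so $T_{c_0}$ is the count attached to the loop which the isotopy traces from $s$. This loop extends over the disk $|\zeta|\leq 1$ by
\[
(\zeta\psi(h)e^{i\phi},\ \eta(h),\ (1-|\zeta|^2)\psi(h)\cos\phi),
\]
and constantly outside the band. The zeros are given by $h=\zeta=\cos\phi=0$. They form one transverse zero in the quotient. Hence $\xi_1(M)=1$.

\textbf{The second extension.}
Let $\M$ act on $H_1(N;\R)\oplus\det$, and pull back the connected double cover of $\mathrm{SL}_g(\R)$. An element commuting with a unipotent matrix commutes with the unipotent one-parameter subgroup through it. So their lifts commute, and $\xi_2(A)=\xi_2(B)=0$. By \eqref{reflection}, in a suitable basis $y$ and $y'$ act by
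\[
\operatorname{diag}(-1,1,1,\dots,1,-1),\qquad\operatorname{diag}(1,-1,1,\dots,1,-1).
\]
Their lifts $e_1e_g$ and $e_2e_g$ in $\operatorname{Spin}(g)$ anticommute. Hence $\xi_2(D)=1$.

\textbf{The third extension.}
The $E_7$ root lattice mod $2$, divided by its radical, is a symplectic space of dimension $6$. Its $63$ non-zero vectors correspond to the pairs of roots $\pm\rho$. The rotation subgroup of the Weyl group maps isomorphically onto $\Sp_6(\F_2)$, and the transvection along $\rho$ corresponds to $-s_\rho$, where $s_\rho$ is the reflection \cite[Ch.~VI, \S4, Exercise~3]{Bo}.

For $g=7$ or $8$, the action on $w^\perp$ or on $w^\perp/w$ thus gives a homomorphism $\M\to\Sp_6(\F_2)\subset\mathrm{SO}(7)$. Pull back $\operatorname{Spin}(7)$. Slides act trivially, so $\xi_3(B)=\xi_3(D)=0$. The classes of $\alpha$ and $\alpha'$ are distinct, non-zero and orthogonal, so they correspond to orthogonal roots. The lifts $e_2e_3\cdots e_7$ and $e_1e_3\cdots e_7$ of the two twists anticommute. Hence $\xi_3(A)=1$.

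\textbf{The fourth extension.}
Let $g=7$. We map $\M$ to the automorphism group of an extraspecial $2$-group (see~\cite{Gr} for such groups), by comparing two explicit cocycles.

Let $L$ be $H_1(N;\Z_{(2)})$ modulo torsion. Then $V=L/2L$ is $H_1(N;\F_2)/\langle w\rangle\cong w^\perp$, and it has an $\M$-invariant symplectic form $\omega$. Identify $V\otimes V$ with $\operatorname{End}V$ by $(a\otimes b)(x)=\omega(b,x)a$.

Over $\Z_{(2)}$, the $E_7$ lattice is the orthogonal sum of the $E_6$ lattice and the line spanned by a vector $r$ with $(r,r)=6$. Identify $L$ with the first summand so that the two forms on $V$ agree. Put $q(x)=(x,x)/2\bmod 2$ on $V$. Let $\hat\sigma$ be the rotation corresponding to $\sigma\in\Sp(V)$. Since $r$ spans the radical mod $2$, we can write
\[
\hat\sigma(x)=\Phi_\sigma x+\gamma_\sigma(x)r\quad(x\in L),\qquad \hat\sigma(r)=2\ell_\sigma+d_\sigma r,
\]
with $\Phi_\sigma\in\mathrm{GL}(L)$ lifting $\sigma$, $\ell_\sigma\in L$ and $d_\sigma$ odd. As $\hat\sigma$ preserves $(x,x)$ and $(x,r)$, we have mod $2$
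\begin{equation}\label{ell}
\gamma_\sigma(x)=q(x)+q(\sigma x)=\omega(\ell_\sigma,\sigma x).
\end{equation}
From $\Phi_{\sigma\tau}x=\Phi_\sigma\Phi_\tau x+2\gamma_\tau(x)\ell_\sigma$ we obtain
\begin{equation}\label{cocycle1}
\Phi_\sigma\Phi_\tau\equiv(1+2\,\ell_\sigma\otimes\sigma\ell_\tau)\,\Phi_{\sigma\tau}\pmod 4.
\end{equation}

Choose a bilinear form $\beta$ on $V$ with $\beta(x,x)=q(x)$, so that $\beta+\beta^{\mathsf T}=\omega$. Let $\mathcal E$ be the group of symbols $\pm\varepsilon(X)$, $X\in V\otimes V$, with
\[
\varepsilon(X)\varepsilon(Y)=(-1)^{(\beta\otimes\omega)(X,Y)}\varepsilon(X+Y).
\]
Its commutator form is $\omega\otimes\omega$, so it is extraspecial. Denote conjugation by $\varepsilon(X)$ by $I(X)$. The elements $\varepsilon'(X)=(-1)^{(\beta\otimes\beta^{\mathsf T})(X,X)}\varepsilon(X)$ multiply by the same rule with $\omega\otimes\beta$ in place of $\beta\otimes\omega$. So there are two actions of $\Sp(V)$ on $\mathcal E$:
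\[
R_\sigma\varepsilon(X)=\varepsilon((1\otimes\sigma)X),\qquad R'_\sigma\varepsilon'(X)=\varepsilon'((\sigma\otimes1)X).
\]
On pure tensors, $R'_\sigma\varepsilon(a\otimes b)=(-1)^{(q(a)+q(\sigma a))q(b)}\varepsilon(\sigma a\otimes b)$. By \eqref{ell} it follows that $R'_\sigma R_\tau=I(\ell_\sigma\otimes\ell_\tau)R_\tau R'_\sigma$. Hence $S_\sigma=R_\sigma R'_\sigma$ satisfies
\begin{equation}\label{cocycle2}
S_\sigma S_\tau=I(\ell_\sigma\otimes\sigma\ell_\tau)\,S_{\sigma\tau},\qquad S_\sigma I(X)S_\sigma^{-1}=I(\sigma X\sigma^{-1}).
\end{equation}
Each $f\in\M$ acts on $L/4L$ as $(1+2X)\Phi_\sigma$ for unique $X\in V\otimes V$ and $\sigma\in\Sp(V)$. By \eqref{cocycle1} and \eqref{cocycle2}, the assignment $f\mapsto I(X)S_\sigma$ is a homomorphism $\M\to\operatorname{Aut}\mathcal E$.

The form $\beta\otimes\omega$ vanishes on $V\otimes J$ for a Lagrangian subspace $J$. So the unique faithful irreducible representation of $\mathcal E$ is induced from a real character and is defined over $\R$. By Schur's lemma, each automorphism of $\mathcal E$ is conjugation by an orthogonal matrix, unique up to sign. Pulling back gives a central extension of $\M$ by $\Z/2$, which defines $\xi_4$.

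Let $a,b,c\in V$ be the classes of $\mu,\alpha,\alpha'$. Then $\omega(a,b)=1$ and $\omega(a,c)=\omega(b,c)=0$. By \eqref{reflection}, $y$ acts on $L/4L$ as $1+2\,a\otimes b$, so $\varepsilon(a\otimes b)$ is a lift of $y$. Let $t_{\alpha'}$ act as $(1+2X)\Phi_\sigma$. Here $\sigma$ is the transvection along $c$. It fixes $a$ and $b$, so $S_\sigma$ fixes $\varepsilon(a\otimes b)$. Therefore
\[
\xi_4(B)=(\omega\otimes\omega)(X,a\otimes b)=\omega(Xb,a).
\]
We have $\hat\sigma=-s_\rho$ for a root $\rho$ whose component $\rho_0\in L$ reduces to $c$. Let $\tilde b\in L$ be the class of $\alpha$. Then $\Phi_\sigma\tilde b=-\tilde b+(\rho,\tilde b)\rho_0$, and $(\rho,\tilde b)$ is even. Since $t_{\alpha'}$ fixes $\tilde b$, it follows that $Xb\in b+\F_2c$. Hence $\xi_4(B)=1$.

\subsection{Proof of Proposition~\ref{H2}}
Let $k=4$, $3$ or $2$ according as $g=7$, $g=8$ or $g\geq 9$. By Lemmas~\ref{ABD} and~\ref{upper}, the order of $H_2(\M)$ is at most $2^k$. By \eqref{table}, the homomorphism
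\[
(\xi_1,\dots,\xi_k):H_2(\M)\to(\Z/2)^k
\]
sends the $k$ classes listed in the proposition to a basis. It is therefore an isomorphism. \qed

\begin{thebibliography}{99}

\bibitem{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.

\bibitem{Br} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem{EE} C.~J. Earle and J.~Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969), 19--43.

\bibitem{Ge} S.~Gervais, \emph{Presentation and central extensions of mapping class groups}, Trans. Amer. Math. Soc. 348 (1996), 3097--3132.

\bibitem{Gr} R.~L. Griess, \emph{Automorphisms of extra special groups and nonvanishing degree 2 cohomology}, Pacific J. Math. 48 (1973), 403--422.

\bibitem{K} R.~Kobayashi, \emph{Simple infinite presentations for the mapping class group of a compact non-orientable surface}, arXiv:2009.02843.

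\bibitem{KO} R.~Kobayashi and G.~Omori, \emph{An infinite presentation for the mapping class group of a non-orientable surface with boundary}, Osaka J. Math. 59 (2022), 269--314. Numbers refer to the 2016 version, arXiv:1610.04999.

\bibitem{KO2} R.~Kobayashi and G.~Omori, \emph{An infinite presentation for the twist subgroup of the mapping class group of a compact non-orientable surface}, arXiv:2009.02022.

\bibitem{Ko} M.~Korkmaz, \emph{First homology group of mapping class groups of nonorientable surfaces}, Math. Proc. Cambridge Philos. Soc. 123 (1998), 487--499.

\bibitem{KS} M.~Korkmaz and A.~I. Stipsicz, \emph{The second homology groups of mapping class groups of orientable surfaces}, Math. Proc. Cambridge Philos. Soc. 134 (2003), 479--489.

\bibitem{LS} M.~Le\'sniak and B.~Szepietowski, \emph{Generating the mapping class group of a nonorientable surface by crosscap transpositions}, Topology Appl. 229 (2017), 20--26.

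\bibitem{Lu} F.~Luo, \emph{A presentation of the mapping class groups}, Math. Res. Lett. 4 (1997), 735--739.

\bibitem{MO} M.~Miller and B.~Ozbagci, \emph{Lefschetz fibrations on nonorientable 4-manifolds}, arXiv:2012.04253.

\bibitem{No} T.~Nosaka, \emph{Finite presentations of centrally extended mapping class groups}, arXiv:1408.4068.

\bibitem{Om} G.~Omori, \emph{An infinite presentation for the mapping class group of a nonorientable surface}, Algebr. Geom. Topol. 17 (2017), 419--437.

\bibitem{PS} L.~Paris and B.~Szepietowski, \emph{A presentation for the mapping class group of a nonorientable surface}, Bull. Soc. Math. France 143 (2015), 503--566.

\bibitem{Pi} W.~Pitsch, \emph{Un calcul \'el\'ementaire de $H_2(\mathcal M_{g,1},\Z)$ pour $g\geq 4$}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 667--670.

\bibitem{RW} O.~Randal-Williams, \emph{The homology of the stable nonorientable mapping class group}, Algebr. Geom. Topol. 8 (2008), 1811--1832.

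\bibitem{S1} M.~Stukow, \emph{Dehn twists on nonorientable surfaces}, Fund. Math. 189 (2006), 117--147.

\bibitem{S2} M.~Stukow, \emph{Generating mapping class groups of nonorientable surfaces with boundary}, Adv. Geom. 10 (2010), 249--273.

\bibitem{S3} M.~Stukow, \emph{A finite presentation for the mapping class group of a nonorientable surface with Dehn twists and one crosscap slide as generators}, J. Pure Appl. Algebra 218 (2014), 2226--2239.

\bibitem{Wa} N.~Wahl, \emph{Homological stability for the mapping class groups of non-orientable surfaces}, Invent. Math. 171 (2008), 389--424.

\end{thebibliography}

\end{document}
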